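\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem*{introtheorem}{Theorem}
\newtheorem*{introconstruction}{Construction}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\operatorname{D}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
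\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\title[Exceptional collections from torus actions]{Exceptional collections from torus actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective variety with a torus action having finitely many fixed points. We construct a full exceptional collection on an iterated projective bundle over the blow-up of $X$ at finitely many points. Up to these two operations, this confirms the expectation that $X$ has a full exceptional collection, in every dimension and characteristic. The same holds when the fixed components have full exceptional collections. We do not prove that the two operations can be undone.
\end{abstract}

\maketitle

\section{Introduction}\label{section: introduction}

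Since Beilinson's description of the derived category of projective space \cite{Bei}, it has been a basic problem to decide which smooth projective varieties carry a full exceptional collection. Such collections were found by Kapranov on quadrics and on flag varieties of type A \cite{Kap}, by Kawamata on toric varieties \cite{Kaw}, and by Samokhin and van der Kallen on all rational homogeneous spaces \cite{SvdK}. Each of these varieties has a torus action with finitely many fixed points, and hence a decomposition into affine cells \cite{BB73}. Lunts conjectured that every smooth projective complex variety obtained from affine spaces by cutting and pasting has a full exceptional collection \cite[Conjecture 1.2]{EL}. The converse part of his conjecture was recently disproved by Lin, Zhang and Zhang, who record that this part is open \cite[Section 1.2]{LZZ}.

Varieties with a torus action and finitely many fixed points are the natural first case. The constructions above, however, use much more than the torus. Variation of GIT quotients produces a collection when all the wall-crossings change the category in the same direction \cite{BFK}, which a general action does not provide. The closest general result is due to Efimov: the derived category of a smooth proper variety stratified by affine spaces embeds into some dg category with a full exceptional collection \cite{Efi}. This says nothing about the orthogonal complement, and the ambient category is not tied to the geometry of the variety.

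We show that the ambient category can be obtained from $X$ by the two simplest operations which preserve full exceptional collections. Call a variety a \textsf{tower} if it is obtained from a point by a finite sequence of projective bundles. The ground field $k$ is algebraically closed, of any characteristic.

\begin{introtheorem}
Let a torus act on a smooth projective variety $X$. Suppose that the fixed locus is finite or, more generally, that each of its components has a full exceptional collection. Then there are a blow-up $\widetilde X\to X$ at finitely many points, a tower $W$, and a vector bundle $\cV$ on $\widetilde X\times W$ such that $\PP(\cV)$ has a full exceptional collection.
\end{introtheorem}

This is Corollary~\ref{corollary: main}. The torus may have rank one, and nothing is assumed about its one-dimensional orbits, the closures of the cells, or the canonical class. The conclusion also passes to blow-downs, and it holds for all smooth complete toric varieties (Corollary~\ref{corollary: blowdown}).

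The theorem falls short of Lunts's conjecture for $X$, since the collection lives on $\PP(\cV)$. It reduces the conjecture for these varieties to a descent statement in which the torus no longer appears; see Question~\ref{question: descent}. The proof runs as follows.

\begin{introconstruction}
Choose a one-parameter subgroup with the same fixed locus as the torus.
\begin{itemize}
\item Regard $X$ as the quotient of $X\times\Gm$, and enlarge the latter to $X\times\mathbb A^1$. Decomposing one window category in two ways yields an exceptional collection $\cE$ whose gluing with $\D(X)$ has a full exceptional collection.
\item Realize $\cE$ on a tower $W$, and realize the gluing bimodule by a vector bundle.
\item Blow up enough points that each copy of the category of $X$ in $\D(\PP(\cV))$ can be paired with its own copy of $\cE$.
\end{itemize}
\end{introconstruction}

The first step is an application of the window theorem of Halpern-Leistner \cite{HL} and Ballard, Favero and Katzarkov \cite{BFK}, in the spirit of Thaddeus's master spaces \cite{Tha}. The second is a form of Orlov's geometric realization of gluings \cite{Orl16}. We include proofs of both in the form we need.

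The new point is the third step. Realizing a gluing by projective bundles over $X$ creates many further copies of $\D(X)$, each of which must be dealt with in turn, and repeating the construction only creates more. Blowing up a point supplies a new exceptional line bundle and no new copy of $\D(X)$. With enough such line bundles, and with the determinant of $\cV$ suitably normalized, a single vector bundle handles all the copies at once.

The paper is organized as follows.
\begin{itemize}
\item Section~\ref{section: windows} treats windows along one Bia{\l}ynicki-Birula cell.
\item Section~\ref{section: stable} introduces stably exceptional categories and shows that torus actions produce them.
\item Section~\ref{section: bundles} realizes complexes by vector bundles and exceptional collections on towers.
\item Section~\ref{section: absorption} constructs $\PP(\cV)$, proves the theorem, and states what remains open.
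\end{itemize}

\smallskip
\noindent\emph{Conventions.} We write $\D(X)$ for the bounded derived category of coherent sheaves with its standard dg enhancement, and $\D_{\Gm}(X)$ for the equivariant version. All functors are derived. In a semi-orthogonal decomposition $\langle\cA,\cB\rangle$ there are no morphisms from $\cB$ to $\cA$. For a projective bundle $g\colon\PP(\cV)\to B$ we have $g_*\cO(1)=\cV$.

\section{Windows along a cell}\label{section: windows}

The results of this section are those of \cite{HL,BFK} for the group $\Gm$. The weight estimate goes back to Teleman \cite{Tel}.

\subsection{Weights}
Let $U$ be a smooth quasi-projective variety with a $\Gm$-action, and let $Z$ be a connected component of the fixed locus.

\begin{definition}\label{definition: cell}
A \textsf{closed cell} with center $Z$ is a smooth closed invariant subvariety $i\colon S\hookrightarrow U$ containing $Z$, together with an equivariant affine retraction $q\colon S\to Z$, such that
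\begin{enumerate}[label=\alph*)]
\item $q_*\cO_S$ has non-negative weights and its weight zero part is $\cO_Z$;
\item the normal bundle $N$ of $S$ has only positive weights along $Z$.
\end{enumerate}
The \textsf{width} $\eta\geq0$ of the cell is the weight of $\det N|_Z$.
\end{definition}

Fix a closed cell, of codimension $c$. For $F\in\D_{\Gm}(U)$, write $F|_Z=\bigoplus_w F_w$ for the weight decomposition. The \textsf{weights of $F$} are the integers $w$ with $F_w\neq0$. We use the same terms for objects on $S$. The twist by the character of weight $w$ is denoted by $\langle w\rangle$.

\begin{lemma}\label{lemma: nakayama}
If $M\in\D_{\Gm}(S)$ has weights $\geq0$, then restriction induces an isomorphism
\[
\operatorname{R\Gamma}(S,M)^{\Gm}\cong\operatorname{R\Gamma}(Z,M_0).
\]
\end{lemma}

\begin{proof}
It suffices to show that the weight zero part of $q_*M$ maps isomorphically to $M_0$. This is local on $Z$, so we may regard $M$ as a non-zero bounded complex of finitely generated graded modules over a non-negatively graded ring.

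Let $v$ be the lowest weight in its cohomology. Then $M$ has a resolution by graded free modules generated in weights $\geq v$. Hence $q_*M$ and $M|_Z$ vanish in weights below $v$ and agree in weight $v$. It follows that $v\geq0$, and that they agree in weight zero.
\end{proof}

For $w\in\mathbb Z$ define
\[
\Phi_w\colon\D(Z)\to\D_{\Gm}(U),\qquad \Phi_w(a)=i_*q^*a\langle w\rangle .
\]
The restriction $\Phi_w(a)|_Z$ has a filtration with pieces $a\otimes\Lambda^jN^\vee|_Z[j]\langle w\rangle$. Thus $\Phi_w(a)$ has weights in $[w-\eta,w]$, and its weight $w$ part is $a$.

\begin{lemma}\label{lemma: weights}
Let $F\in\D_{\Gm}(U)$ and $a\in\D(Z)$.
\begin{enumerate}[label=\alph*)]
\item If $F$ has weights $>-\eta$, then $\operatorname{R\Gamma}_S(U,F)^{\Gm}=0$.
\item If $F$ has weights $\leq w$, then taking weight $w$ parts gives
\[
\RHom(F,\Phi_w(a))^{\Gm}\cong\RHom_Z(F_w,a).
\]
In particular, $\Phi_w$ is fully faithful.
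\item If $F$ has weights $\geq w-\eta$, then
\[
\RHom(\Phi_w(a),F)^{\Gm}\cong\RHom_Z(a,F_{w-\eta}\otimes\det N|_Z[-c]).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The local cohomology of $\cO_U$ along $S$ is a sheaf placed in degree $c$. It has an exhaustive increasing filtration with pieces $\det N\otimes(\operatorname{Sym}^jN^\vee)^\vee$ for $j\geq0$, and these have weights $\geq\eta$. Tensor with $F$ and apply Lemma~\ref{lemma: nakayama} to each piece. Since cohomology commutes with filtered colimits, this proves a).

For b), apply Lemma~\ref{lemma: nakayama} to $i^*F^\vee\otimes q^*a\langle w\rangle$. For c), apply it to $q^*a^\vee\langle-w\rangle\otimes i^!F$, where $i^!F=i^*F\otimes\det N[-c]$.
\end{proof}

\subsection{The decomposition}
Let $\cB\subseteq\D_{\Gm}(U\setminus S)$ be a strictly full triangulated subcategory and let $I$ be an interval of integers. Denote by $\cW_I(\cB)\subseteq\D_{\Gm}(U)$ the full subcategory of objects which have weights in $I$ and whose restriction to $U\setminus S$ lies in $\cB$.

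\begin{proposition}\label{proposition: window}
Suppose that $I$ consists of $\ell\geq\eta$ integers. Then $\cW_I(\cB)$ has a semi-orthogonal decomposition into one copy of $\cB$ followed by $\ell-\eta$ copies of $\D(Z)$.
\end{proposition}

\begin{proof}
After twisting by a character, we may assume that $I=(-\ell,0]$. We use two operations, neither of which changes an object on $U\setminus S$.

If $F$ has weights $\leq w$, Lemma~\ref{lemma: weights} b) gives a map $F\to\Phi_w(F_w)$ which is an isomorphism in weight $w$. Its fiber has weights $\leq w-1$.

If $F$ has weights $\geq w-\eta$, Lemma~\ref{lemma: weights} c) gives a universal map $\Phi_w(a)\to F$. Its cone $F'$ has weights $\geq w-\eta$ and is right orthogonal to the image of $\Phi_w$. Applying c) again gives $F'_{w-\eta}=0$. If $w\leq0$ and $F$ has weights $\leq0$, then so does $F'$.

Extend an object of $\cB$ to $U$ in any way. The first operation removes its positive weights, and the second then removes its weights $\leq-\eta$. Hence restriction $\cW_{(-\eta,0]}(\cB)\to\cB$ is essentially surjective. If $F$ and $G$ have weights in $(-\eta,0]$, then $F^\vee\otimes G$ has weights $>-\eta$. So restriction is fully faithful by Lemma~\ref{lemma: weights} a).

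Finally, let $\ell>\eta$ and put $w=\eta-\ell+1\leq0$. The image of $\Phi_w$ lies in $\cW_I(\cB)$. Lemma~\ref{lemma: weights} c) and the second operation give
\[
\cW_{(-\ell,0]}(\cB)=\big\langle\cW_{(1-\ell,0]}(\cB),\ \Phi_w\D(Z)\big\rangle .
\]
The result follows by induction on $\ell$.
\end{proof}

\section{Stably exceptional categories}\label{section: stable}

\subsection{Gluing}
In this subsection, a category is a smooth and proper dg category over $k$ which is pretriangulated and idempotent complete. An example is $\D(X)$ for a smooth complete variety $X$. We use the following standard facts; see \cite{BK,TV} and \cite[Section 3]{Orl16}.
\begin{enumerate}[label=(G\arabic*)]
\item A dg module over a category whose values have finite-dimensional total cohomology is representable.
\item The components of a semi-orthogonal decomposition are smooth, proper and admissible. Mutation moves a component past its neighbor, replacing it by an equivalent category and leaving the other components unchanged.
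\item A category $\langle\cA,\cB\rangle$ is determined up to equivalence by $\cA$, $\cB$ and the dg bimodule $(a,b)\mapsto\RHom(a,b)$. Shifting this bimodule does not change the category. Conversely, gluing two categories along any bimodule with finite-dimensional values gives a smooth and proper category.
\end{enumerate}

\begin{lemma}\label{lemma: deletion}
Let $\cD=\langle\cB_1,\cF,\cB_2\rangle$. If $\cF$ and the subcategory $\langle\cB_1,\cB_2\rangle$ have full exceptional collections, then so does $\cD$.
\end{lemma}

\begin{proof}
Mutating $\cF$ past $\cB_1$ gives $\cD=\langle\cF',\cB_1,\cB_2\rangle$ with $\cF'\simeq\cF$.
\end{proof}

\begin{definition}\label{definition: stable}
A category $\cA$ is \textsf{stably exceptional} if there is a category $\cC=\langle\cA,\cE\rangle$ such that both $\cC$ and $\cE$ have full exceptional collections. A smooth complete variety $X$ is stably exceptional if $\D(X)$ is.
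\end{definition}

Unlike the existence of a full exceptional collection, this property passes to complements.

\begin{lemma}\label{lemma: two of three}
Let $\cD=\langle\cA,\cB\rangle$. If one component is stably exceptional, then $\cD$ is stably exceptional if and only if the other component is.
\end{lemma}

\begin{proof}
By (G2) we may assume that $\cB$ is stably exceptional. Choose $\cF=\langle\cB,\cE\rangle$ as in Definition~\ref{definition: stable}. Pull its gluing bimodule back along the projection $\cD\to\cB$, and use the result to glue $\cE$ to $\cD$. This produces a category
\begin{equation}\label{equation: enlarge}
\cD'=\langle\cD,\cE\rangle=\langle\cA,\cB,\cE\rangle=\langle\cA,\cF\rangle .
\end{equation}
Comparing $\cD$ and $\cA$ with $\cD'$ reduces the lemma to the case where $\cB$ has a full exceptional collection.

In that case, suppose that $\langle\cD,\cE'\rangle$ exhibits $\cD$ as stably exceptional. The same category exhibits $\cA$ as stably exceptional, with complement $\langle\cB,\cE'\rangle$. Conversely, suppose that $\cA$ is stably exceptional. Write $\cD=\langle\cB',\cA\rangle$ with $\cB'\simeq\cB$, and apply the construction \eqref{equation: enlarge} to the component $\cA$. The resulting category has a full exceptional collection, and so does the complement of $\cD$ in it.
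\end{proof}

\begin{lemma}\label{lemma: structure sheaf}
If $X$ is stably exceptional, then $\cO_X$ is exceptional.
\end{lemma}

\begin{proof}
Hochschild homology is additive in semi-orthogonal decompositions, so $\operatorname{HH}_*(X)$ is concentrated in degree zero. The sheaf $\cO_X$ is a direct summand of $\Delta^*\Delta_*\cO_X$, so $\operatorname{H}^j(X,\cO_X)$ is a direct summand of $\operatorname{HH}_{-j}(X)$.
\end{proof}

\subsection{Two decompositions of one window}
Let $\Gm$ act on a smooth projective variety $X$, with fixed components $Z_1,\dots,Z_n$. By \cite{BB73,BB76}, $X$ is a disjoint union of locally closed subvarieties $S_j^+\supseteq Z_j$ which can be removed one at a time, each being a closed cell in what is left. The inverse action gives a second such decomposition, with cells $S_j^-$. Write $\eta_j^\pm$ for the widths.

\begin{proposition}\label{proposition: two decompositions}
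Choose integers $\ell_j\geq\max(\eta_j^+,\eta_j^-+1)$. There is a smooth and proper category $\cW$ with two semi-orthogonal decompositions.
\begin{enumerate}[label=\alph*)]
\item The first consists of $\ell_j-\eta_j^+$ copies of $\D(Z_j)$ for each $j$.
\item The second consists of $\D(X)$, followed by $\ell_j-\eta_j^--1$ copies of $\D(Z_j)$ for each $j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Y=X\times\mathbb A^1$, where the coordinate on $\mathbb A^1$ has weight one. Its fixed components are the $Z_j\times0$. For an invariant open $U\subseteq Y$, let $\cW(U)\subseteq\D_{\Gm}(U)$ consist of the objects whose weights along $Z_j\times0$ lie in $(-\ell_j,0]$ whenever $Z_j\times0\subseteq U$. Put $\cW=\cW(Y)$.

A cell contains no fixed points outside its center. So if $S\subseteq U$ is a closed cell with center $Z_j\times0$ and width $\eta\leq\ell_j$, Proposition~\ref{proposition: window} decomposes $\cW(U)$ into $\cW(U\setminus S)$ and $\ell_j-\eta$ copies of $\D(Z_j)$. The same applies to a closed cell for the inverse action, since inversion takes an interval of weights to an interval of the same length.

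The subvarieties $S_j^+\times\mathbb A^1$ are cells of width $\eta_j^+$. Removing them one at a time leaves the empty set, which gives a).

The subvarieties $S_j^-\times0$ are cells for the inverse action. Their widths are $\eta_j^-+1$, because the direction of $\mathbb A^1$ is now normal. Removing them one at a time leaves $X\times\Gm$, and
\[
\cW(X\times\Gm)=\D_{\Gm}(X\times\Gm)\simeq\D(X).
\]
This gives b).

The variety $Y$ is projective over $\mathbb A^1$, and a finitely generated graded module over $k[\mathbb A^1]$ is finite-dimensional in weight zero. Hence $\cW$ is proper. It is smooth by a) and (G3).
\end{proof}

\begin{corollary}\label{corollary: torus}
Let a torus act on a smooth projective variety $X$. If every fixed component is stably exceptional, then so is $X$.
\end{corollary}

\begin{proof}
A general one-parameter subgroup has the same fixed locus as the torus. By Lemma~\ref{lemma: two of three}, decomposition a) shows that $\cW$ is stably exceptional. Decomposition b) then shows that $\D(X)$ is.
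\end{proof}

\begin{example}
If the fixed points are isolated and the $\ell_j$ are minimal, the complement of $\D(X)$ in $\cW$ is an exceptional collection of length
\[
\sum_j\max(0,\ \eta_j^+-\eta_j^--1).
\]
For the standard action on $\PP^1$ this is zero.For $\PP^2$ with weights $0,1,2$, the pairs $(\eta_j^+,\eta_j^-)$ are $(0,3)$, $(1,1)$ and $(3,0)$. Then $\cW$ has a full exceptional collection of length five, and the complement of $\D(\PP^2)$ has length two.
\end{example}

\section{Projective bundles from complexes}\label{section: bundles}

\subsection{Direct images}
We need to replace a complex by a vector bundle. Over an affine base, Eisenbud and Schreyer realize complexes as direct images of bundles built from the sheaves $\Omega^j_{\PP^r}$ \cite{ES}. The following version is global.

\begin{lemma}\label{lemma: direct image}
Let $B$ be a smooth variety and $M\in\D(B)$. There are an integer $r\geq1$ and a vector bundle $\cV$ of rank at least two on $B\times\PP^r$ whose direct image on $B$ is a shift of $M$.
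\end{lemma}

\begin{proof}
After a shift, represent $M$ by a complex of vector bundles $M^0\to\cdots\to M^r$ with differential $\partial$. Adding a contractible complex, we may assume that $M^0$ and $M^1$ are non-zero. On the overlaps of the standard charts of $\PP^r$ put $e_{ab}=d\log(x_a/x_b)$, and consider the endomorphisms
\[
\theta_{ab}=\partial\otimes(e_{ab}\wedge-)\qquad\text{of}\qquad\bigoplus_{j=0}^rM^j\boxtimes\Omega^j_{\PP^r}.
\]
We have $\theta_{ab}+\theta_{bc}=\theta_{ac}$, and $\theta_{ab}\theta_{bc}=0$ because $\partial^2=0$. Therefore the automorphisms $1+\theta_{ab}$ form a cocycle. Let $\cV$ be the vector bundle obtained by regluing along it. It is filtered with pieces $M^j\boxtimes\Omega^j_{\PP^r}$.

The direct image of $\cV$ is computed by the relative \v{C}ech complex. Writing each cochain in the chart of its first index, the differential is
\[
(Ds)_{a_0\dots a_{m+1}}=(\delta s)_{a_0\dots a_{m+1}}+\theta_{a_0a_1}(s_{a_1\dots a_{m+1}}),
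\]
where $\delta$ is the untwisted \v{C}ech differential. The cochain $e^j$ with components $e_{a_0a_1}\wedge\cdots\wedge e_{a_{j-1}a_j}$ is a $\delta$-cocycle, and its class spans $\operatorname{H}^*(\PP^r,\Omega^j)$.

For a local section $u$ of $M^j$ we get $D(u\otimes e^j)=\partial u\otimes e^{j+1}$. Thus $u\mapsto u\otimes e^j$ is a map from $M$ to the \v{C}ech complex. It is a quasi-isomorphism on each piece of the filtration by $j$, and hence a quasi-isomorphism.
\end{proof}

\subsection{Towers}
Recall Orlov's formula \cite{Orl92}: if $\cV$ has rank $R$ on $B$, then
\begin{equation}\label{equation: orlov}
\D(\PP(\cV))=\langle\D(B),\D(B)(1),\dots,\D(B)(R-1)\rangle ,
\end{equation}
where $\D(B)$ is embedded by pullback. In particular, every tower has a full exceptional collection of line bundles beginning with the structure sheaf.

Orlov proved that every category with a full exceptional collection embeds into the derived category of a tower \cite[Section 5]{Orl16}. We also need to keep track of the complement.

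\begin{proposition}\label{proposition: tower}
Let $\cE$ be a smooth and proper category with a full exceptional collection. There are a tower $W$ and an embedding of $\cE$ such that $\D(W)=\langle\cG,\cE\rangle$ and $\cG$ has a full exceptional collection.
\end{proposition}

\begin{proof}
We induct on the length of the collection. For $\cE=0$ take a point. Otherwise write $\cE=\langle\cE',E\rangle$ with $E$ exceptional, and let $\D(W')=\langle\cG',\cE'\rangle$ be given by induction.

By (G1), the module $\RHom(-,E)$ on $\cE'$ is represented by some $M\in\cE'\subseteq\D(W')$. After shifting $E$, Lemma~\ref{lemma: direct image} gives a bundle $\cV$ on $B=W'\times\PP^r$ with direct image $M$. Let $W=\PP(\cV)$, with projection $f\colon W\to W'$. For $F\in\cE'$ we have
\[
\RHom_W(f^*F,\cO(1))\cong\RHom_{W'}(F,M)\cong\RHom_{\cE}(F,E).
\]

Applying \eqref{equation: orlov} to $B\to W'$, with twists from $-r$ to $0$, decomposes $\D(B)$ into an exceptional collection followed by $\cE'$. Use this in the first block of \eqref{equation: orlov} for $W$. In the other blocks use a full exceptional collection on $B$ beginning with $\cO_B$.

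Then $f^*\cE'$ and $\cO(1)$ are adjacent, and by (G3) they generate a category equivalent to $\cE$. All the other components are exceptional objects. Mutating those on the right past $\cE$ finishes the proof.
\end{proof}

\section{Absorbing the complement}\label{section: absorption}

\subsection{The construction}\label{section: construction}
Let $X$ be a stably exceptional smooth complete variety of dimension at least two. By Lemma~\ref{lemma: structure sheaf} we can write
\[
\D(X)=\langle\cO_X,\cA\rangle ,
\]
and $\cA$ is stably exceptional by Lemma~\ref{lemma: two of three}. Fix $\cC=\langle\cA,\cE\rangle$ as in Definition~\ref{definition: stable}, and let $\Gamma$ be its gluing bimodule. We make four choices, in the following order.

\smallskip\noindent\emph{A kernel.}
Embed $\cE$ into $\D(W_0)$ as in Proposition~\ref{proposition: tower}. By the K\"unneth formula, the functor
\[
\cA\otimes\cE^{\mathrm{op}}\to\D(X\times W_0),\qquad(a,e)\mapsto a\boxtimes e^\vee ,
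\]
is fully faithful. The source is smooth and proper, so by (G1) the bimodule $\Gamma$ is represented by an object $M$ in the thick subcategory generated by the image. Thus there is a quasi-isomorphism of bimodules
\begin{equation}\label{equation: kernel}
\RHom_{X\times W_0}\big(a\boxtimes\cO,\ (\cO\boxtimes e)\otimes M\big)\cong\Gamma(a,e).
\end{equation}

\smallskip\noindent\emph{A tower.}
After shifting $\Gamma$ and $M$, Lemma~\ref{lemma: direct image} gives $r\geq1$ and a bundle $\cV_0$ on $X\times W_0\times\PP^r$ with direct image $M$. Put $W=W_0\times\PP^r$, and regard $\cE$ as a subcategory of $\D(W)$ by pullback. By \eqref{equation: orlov} we still have
\begin{equation}\label{equation: W}
\D(W)=\langle\cG,\cE\rangle ,
\end{equation}
where $\cG$ has a full exceptional collection. Fix also a full exceptional collection of line bundles $G_1,\dots,G_s$ on $W$.

\smallskip\noindent\emph{A blow-up.}
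Let $\pi\colon\widetilde X\to X$ be the blow-up of any $s$ distinct points, with exceptional divisors $E_1,\dots,E_s$. Put $B=\widetilde X\times W$.

\smallskip\noindent\emph{A vector bundle.}
We have $\operatorname{Pic}B=\operatorname{Pic}\widetilde X\times\operatorname{Pic}W$. Hence there is a line bundle $L$ on $\widetilde X$ for which the bundle
\[
\cV=(\pi\times\mathrm{id})^*\cV_0\ \oplus\ \big(L\boxtimes\cO_{W_0}\boxtimes\cO_{\PP^r}(-1)\big)
\]
on $B$ satisfies
\begin{equation}\label{equation: determinant}
\omega_B\otimes\det\cV\ \text{ is pulled back from }W.
\end{equation}
Let $P=\PP(\cV)$ and let $R\geq2$ be the rank of $\cV$.

\smallskip
The second summand of $\cV$ has zero direct image along $\PP^r$, and $\pi_*\cO(E_j)=\cO_X$. So if $\rho\colon B\to X\times W_0$ is the projection, then
\begin{equation}\label{equation: pushforward}
\rho_*\big(\cO(E_j)\otimes\cV\big)\cong M\qquad\text{for every }j.
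\end{equation}

\subsection{The collection}
We first trade one torsion object on each exceptional divisor for a line bundle. On surfaces this is the augmentation used by Hille and Perling \cite{HP}.

\begin{lemma}\label{lemma: blowup}
There is a semi-orthogonal decomposition
\[
\D(\widetilde X)=\langle\cN,\ \cO(E_s),\dots,\cO(E_1),\ \pi^*\cA\rangle
\]
in which $\cN$ has a full exceptional collection.
\end{lemma}

\begin{proof}
By Orlov's blow-up formula \cite{Orl92}, $\D(\widetilde X)$ decomposes into an exceptional collection followed by
\[
\cO_{E_1}(E_1),\dots,\cO_{E_s}(E_s),\ \cO,\ \pi^*\cA .
\]
The exact sequences $0\to\cO\to\cO(E_j)\to\cO_{E_j}(E_j)\to0$ show that the first $s+1$ of these generate the same subcategory as $\cO,\cO(E_s),\dots,\cO(E_1)$.

These line bundles form an exceptional collection. Indeed, for $j\neq m$, both $\cO(-E_j)$ and $\cO(E_m-E_j)$ have as direct image the ideal sheaf of a point of $X$. This sheaf has no cohomology, since $\cO_X$ is exceptional.
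\end{proof}

Define subcategories of $\D(B)$ by
\[
\cA_j=\pi^*\cA\boxtimes G_j,\qquad \cE_j=\cO(E_j)\boxtimes(\cE\otimes G_j),\qquad 1\leq j\leq s.
\]
They are equivalent to $\cA$ and $\cE$ respectively. We regard them as subcategories of $\D(P)$ by pullback. The twist of $\cE$ by $G_j$ is what allows one bundle $\cV$ to serve for all $j$.

\begin{lemma}\label{lemma: pairs}
For each $j$, the subcategory $\langle\cA_j,\cE_j(1)\rangle\subseteq\D(P)$ is equivalent to $\cC$. In particular, it has a full exceptional collection.
\end{lemma}

\begin{proof}
The two categories are semi-orthogonal by \eqref{equation: orlov}. For $a\in\cA$ and $e\in\cE$, adjunction and the projection formula give quasi-isomorphisms of bimodules
\begin{align*}
&\RHom_P\big(\pi^*a\boxtimes G_j,\ (\cO(E_j)\boxtimes(e\otimes G_j))(1)\big)\\
&\qquad\cong\RHom_B\big(\pi^*a\boxtimes\cO,\ (\cO(E_j)\boxtimes e)\otimes\cV\big)\\
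&\qquad\cong\RHom_{X\times W_0}\big(a\boxtimes\cO,\ (\cO\boxtimes e)\otimes M\big)&&\text{by \eqref{equation: pushforward}}\\
&\qquad\cong\Gamma(a,e)&&\text{by \eqref{equation: kernel}.}
\end{align*}
Now apply (G3).
\end{proof}

\begin{theorem}\label{theorem: absorption}
Let $X$ be a stably exceptional smooth complete variety. There are a blow-up $\widetilde X\to X$ at finitely many points, a tower $W$, and a vector bundle $\cV$ on $\widetilde X\times W$ such that $\PP(\cV)$ has a full exceptional collection.
\end{theorem}

\begin{proof}
If $\dim X\leq1$, then $X$ is a point or $\PP^1$ by Lemma~\ref{lemma: structure sheaf}, and there is nothing to prove. Otherwise we use the variety $P$ of Section~\ref{section: construction}. Taking the product of the decomposition in Lemma~\ref{lemma: blowup} with $W$ gives $\D(B)=\langle\cL,\cA'\rangle$, where
\begin{align*}
\cL&=\big\langle\cN\boxtimes\D(W),\ \cO(E_s)\boxtimes\D(W),\ \dots,\ \cO(E_1)\boxtimes\D(W)\big\rangle,\\
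\cA'&=\langle\cA_1,\dots,\cA_s\rangle .
\end{align*}
By \eqref{equation: orlov},
\[
\D(P)=\langle\cL,\cA',\cL(1),\cA'(1),\dots,\cL(R-1),\cA'(R-1)\rangle .
\]

Serre duality allows us to move the first component to the right end, where it becomes $\cL\otimes\omega_P^{-1}$ \cite{BK}. We have $\omega_P^{-1}=(\omega_B\otimes\det\cV)^{-1}(R)$. The category $\cL$ is stable under tensoring by line bundles from $W$, so \eqref{equation: determinant} gives $\cL\otimes\omega_P^{-1}=\cL(R)$. Therefore
\[
\D(P)=\langle\cD,\cD(1),\dots,\cD(R-1)\rangle,\qquad\text{where }\ \cD=\langle\cA',\cL(1)\rangle .
\]
It suffices to find a full exceptional collection in $\cD$.

Twisting \eqref{equation: W} by $G_j$ decomposes the block $\cO(E_j)\boxtimes\D(W)$ into an exceptional collection followed by $\cE_j$. The block $\cN\boxtimes\D(W)$ has a full exceptional collection. By Lemma~\ref{lemma: deletion} we may discard these exceptional collections. What remains is the case $m=s$ of the categories
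\[
\cD_m=\langle\cA_1,\dots,\cA_m,\ \cE_m(1),\dots,\cE_1(1)\rangle,\qquad 0\leq m\leq s.
\]
For $m\geq1$, the middle two components of $\cD_m$ generate a category with a full exceptional collection, by Lemma~\ref{lemma: pairs}. The other components generate $\cD_{m-1}$. Since $\cD_0=0$, Lemma~\ref{lemma: deletion} and induction on $m$ complete the proof.
\end{proof}

\subsection{Consequences}
Corollary~\ref{corollary: torus} and Theorem~\ref{theorem: absorption} give the result announced in the introduction.

\begin{corollary}\label{corollary: main}
Let a torus act on a smooth projective variety $X$, and suppose that each fixed component has a full exceptional collection. Then the conclusion of Theorem~\ref{theorem: absorption} holds for $X$. \qed
\end{corollary}

The method also applies in the absence of a projective torus action.

\begin{corollary}\label{corollary: blowdown}
The conclusion of Theorem~\ref{theorem: absorption} holds for
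\begin{enumerate}[label=\alph*)]
\item every smooth complete variety connected to a stably exceptional one by blow-ups and blow-downs along smooth stably exceptional centers;
\item every smooth complete toric variety, projective or not.
\end{enumerate}
\end{corollary}

\begin{proof}
The derived category of a blow-up decomposes into that of the base and copies of that of the center \cite{Orl92}. By Lemma~\ref{lemma: two of three}, the varieties in a) are stably exceptional.

A smooth complete toric variety is connected to projective space by blow-ups and blow-downs along orbit closures \cite{Mor,Wlo}. These centers are smooth complete toric varieties of smaller dimension. By induction on the dimension, the varieties in b) are among those in a).
\end{proof}

By Corollary~\ref{corollary: main}, Lunts's conjecture for torus actions with finitely many fixed points would follow from a positive answer to the next question.

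\begin{question}\label{question: descent}
Let $Y$ be a smooth projective variety, and let $Y'\to Y$ be a projective bundle or the blow-up of a point. If $Y'$ has a full exceptional collection, does $Y$ have one?
\end{question}

\begin{remark}
A positive answer cannot be purely formal. In Bondal's example, described in \cite{Kuz}, a category with a full exceptional collection of length three contains an exceptional object whose orthogonal has no exceptional objects. That orthogonal is stably exceptional in the sense of Definition~\ref{definition: stable}.
\end{remark}

\end{document}
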